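\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,9.6in}]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
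\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\title[Poincar\'e duality for singular tropical spaces]{Piecewise smooth functions and Poincar\'e duality for singular tropical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Poincar\'e duality for all tropical spaces which are regular at infinity, with no condition on their local fans. The duality holds for the Dolbeault cohomology of the algebra of $\delta$-forms generated by piecewise smooth functions. This cohomology agrees with tropical cohomology on tropical manifolds and is invariant under closed tropical modifications along arbitrary divisors. We also show that the condition at infinity cannot be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

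Lagerberg's superforms \cite{Lag} are a real counterpart of complex differential forms, with operators $d'$ and $d''$ in the roles of $\partial$ and $\overline\partial$. They underlie the calculus on Berkovich spaces of Chambert-Loir and Ducros \cite{CLD}. Gubler and K\"unnemann \cite{GK} combined them with tropical cycles to obtain $\delta$-forms, and Mihatsch \cite{Mih} extended these to a differential algebra of currents on $\R^r$.

Jell, Shaw and Smacka \cite{JSS} identified the $d''$-cohomology $H^{p,q}_{d''}(X)$ of superforms on a polyhedral space with the tropical cohomology of \cite{IKMZ}. They proved that integration gives an isomorphism
\[
H^{p,q}_{d''}(X)\longrightarrow H^{n-p,n-q}_{d'',c}(X)^*
\]
when $X$ is an $n$-dimensional tropical manifold, that is, when its local fans come from matroids. Their theorem was refined to integer coefficients and to a duality of sheaves in \cite{JRS,GS}. It was extended to further local fans, such as the quasilinear ones, by Aksnes \cite{Aks} and by Amini and Piquerez \cite{APa}. For superforms some hypothesis on the fans is needed, since duality fails already for the union of the two axes in $\R^2$ \cite[Section 4.2]{JSS}.

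Our aim is to remove every hypothesis on the local fans. The sheaf $\cA_X$ of superforms is generated by the smooth functions under $d'$, $d''$ and the wedge product. We let $\cB_X$ be the sheaf generated in the same way by the \emph{piecewise} smooth functions, with derivatives taken as currents on $X$ (see Definition \ref{def:B}). It is a sheaf of graded commutative algebras containing $\cA_X$, and we call its sections $\delta$-forms. We write $H^{p,q}_\delta(X)$ and $H^{p,q}_{\delta,c}(X)$ for its $d''$-cohomology with arbitrary and with compact supports.

A tropical space is \emph{regular at infinity} if it has charts in products $\T^k\times Y$, where $\T=[-\infty,\infty)$ and $Y$ is any tropical cycle in a real vector space; compare \cite{MZ}. This includes all tropical manifolds and all tropical spaces without points at infinity. Weights may have either sign, and no face structure or global embedding is required.

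\begin{introthm}\label{thm:1}
Let $X$ be an $n$-dimensional tropical space which is regular at infinity. Then integration of $\delta$-forms induces an isomorphism
\[
\PD\colon H^{p,q}_\delta(X)\longrightarrow H^{n-p,n-q}_{\delta,c}(X)^*
\]
for all $p$ and $q$.
\end{introthm}

In particular, if $X$ is compact then $H_\delta^{\bullet,\bullet}(X)$ is a finite dimensional algebra with Poincar\'e duality. The second theorem compares it with the cohomology of superforms. It also shows that, among complexes of $\delta$-forms, there is only one cohomology theory with duality.

\begin{introthm}\label{thm:2}
Let $X$ be as in Theorem \ref{thm:1}, and let $\cK$ be a bigraded $\cA_X$-module which is stable under $d''$ and satisfies $\cA_X\subset\cK\subset\cB_X$. Then $\cK$ has Poincar\'e duality on all open subsets of $X$ if and only if $\cK\to\cB_X$ is a quasi-isomorphism. If $X$ is a tropical manifold, then $\cA_X\to\cB_X$ is a quasi-isomorphism.
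\end{introthm}

Together the two theorems contain the duality theorem of \cite{JSS}, which our proofs do not use. The case $\cK=\cA_X$ says that the old and new theories agree on all open subsets exactly for the tropical homology manifolds of \cite{APa}.

\begin{introthm}\label{thm:3}
Let $\pi\colon X'\to X$ be a closed tropical modification along an arbitrary divisor (see Definition \ref{def:mod}). Then pullback gives isomorphisms of algebras
\[
H^{\bullet,\bullet}_\delta(X)\cong H^{\bullet,\bullet}_\delta(X')\qquad\text{and}\qquad H^{\bullet,\bullet}_{\delta,c}(X)\cong H^{\bullet,\bullet}_{\delta,c}(X'),
\]
compatible with integration.
\end{introthm}

For tropical cohomology, invariance under modifications is known under smoothness assumptions \cite{JRS,APa}. Theorems \ref{thm:2} and \ref{thm:3} show that two tropical manifolds have isomorphic algebras $H^{\bullet,\bullet}_{d''}$ whenever they are joined by a chain of closed modifications and their inverses, however singular the intermediate spaces are.

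To prove Theorem \ref{thm:1}, we first fix a simplicial structure on a local fan. A Poincar\'e lemma reduces the $\delta$-forms adapted to it to a finite dimensional Gysin complex, built from Chow rings modulo numerical equivalence. These rings have duality by construction, and this yields duality for adapted forms. The main step is to show that subdividing the fan does not change the cohomology. Lemma \ref{lem:rigid} does this by showing that a self-dual complement would have to live in impossible bidegrees. The same lemma gives the equivalence in Theorem \ref{thm:2}.

The closest earlier result is Mikami's duality for tropical intersection cohomology \cite{Mik}. It concerns positively weighted varieties in a smooth tropical toric variety which are regular at infinity, and it relates that cohomology to numerical equivalence. The bidegree condition in Lemma \ref{lem:rigid} is modelled on the vanishing conditions used there. Kamiya \cite{Kam} defines other intersection homology groups, with a duality between complementary perversities. Both theories are built from allowable chains and truncation functors. Here duality is obtained for a single commutative algebra of forms, through the wedge product and integration. We do not compare its cohomology with theirs. For curves, Gubler, Jell and Rabinoff \cite{GJR} restored duality by admitting harmonic functions as coordinates.

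The Gysin complex is a combinatorial form of Morgan's model \cite{Mor}. With ordinary Chow rings it appears for matroids in \cite{BDF} and for homologically smooth fans in \cite{APa}. Chow rings of local fans also enter the mixed differential forms of Amini, Piquerez and Wu, described in \cite{APW}.

One would like to remove regularity at infinity as well. This is impossible as long as forms obey the compatibility condition of \cite{JSS} along the boundary (see Proposition \ref{prop:cone}). For the closure in $\T^r$ of any tropical cycle, duality can be recovered by relaxing that condition, at the cost of a choice (see Remark \ref{rem:recompactify}).

Section \ref{sec:forms} defines $\delta$-forms on tropical spaces. Section \ref{sec:local} computes the local cohomology of adapted forms. Section \ref{sec:PD} introduces integration, proves the three theorems, and ends with examples which delimit them.

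\section{\texorpdfstring{$\delta$}{Delta}-forms}\label{sec:forms}

We use the terminology of \cite[Section 2]{JSS} for superforms, sedentarity and polyhedral spaces. The sheaf $\cA^{0,0}$ admits partitions of unity. Hence all $\cA^{0,0}$-modules are fine, and are acyclic for sections and for compactly supported sections on every open set.

\subsection{\texorpdfstring{$\delta$}{Delta}-forms on tropical cycles}

A polyhedron $\sigma\subset\R^r$ with a Lebesgue measure on its affine span defines a current of integration $[\sigma]$. A \emph{polyhedral current} is a locally finite sum $\sum\alpha_\sigma\wedge[\sigma]$, where $\alpha_\sigma$ is a superform on $\sigma$. If $\sigma$ runs through a fixed polyhedral complex, the coefficients $\alpha_\sigma$ are unique.

A \emph{tropical cycle} is a polyhedral current of pure dimension with constant coefficients which satisfies the balancing condition. It is closed under $d'$ and $d''$. We write $[Y]$ for the current and $Y$ for its support, so facets of weight zero are discarded. Polyhedra need not be rational. For a weighted rational complex one takes the lattice measures multiplied by the weights.

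A function is \emph{piecewise smooth} if it is continuous and, locally, smooth on each polyhedron of some polyhedral decomposition. We use the following result, see \cite[Theorems 1.2, 1.3 and Sections 3, 4]{Mih}.

\begin{thm}[Mihatsch]\label{thm:Mih}
The polyhedral currents $T$ on $\R^r$ for which $d'T$ and $d''T$ are polyhedral form a bigraded, associative and graded commutative algebra, in which $d'$ and $d''$ satisfy the Leibniz rule. It contains superforms, piecewise smooth functions and tropical cycles. For $f$ piecewise smooth, the products with $f$, $d'f$ and $d''f$ are computed on each polyhedron separately. For $f$ piecewise affine and $Z$ a tropical cycle, $d'd''f\wedge Z$ is the corner locus of $f$ on $Z$ in the sense of \cite{AR}.
\end{thm}

The product is bilinear over smooth functions, so it is local on $\R^r$.

\begin{defn}
Let $\cC$ be the sheaf of subalgebras generated by $f$, $d'f$, $d''f$ and $d'd''f$, for all piecewise smooth $f$. For a tropical cycle $Y\subset\R^r$ put
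\[
\cB_Y=\cC/\{\alpha\mid\alpha\wedge[Y]=0\}.
\]
\end{defn}

This is a sheaf of bigraded algebras on $Y$. It inherits $d'$ and $d''$, since $[Y]$ is closed. We identify the class of $\alpha$ with the current $\alpha\wedge[Y]$.

\begin{lem}\label{lem:intrinsic}
An affine isomorphism between open subsets of two tropical cycles which preserves the currents of integration identifies their sheaves $\cB$.
\end{lem}

\begin{proof}
The current $T=\alpha\wedge[Y]$ is polyhedral with support in $Y$, so it is a linear form on the compactly supported superforms on $Y$. The currents $d'T$, $d''T$, $fT$, $d'f\wedge T$ and $d''f\wedge T$ depend only on this linear form and on $f|_Y$. The same is then true of
\[
d'd''f\wedge T=d'(d''f\wedge T)+d''f\wedge d'T.
\]
The sheaf $\cB_Y$ and its product are obtained by applying these operators to $[Y]$. Finally, affine maps pull piecewise smooth functions back to piecewise smooth functions.
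\end{proof}

\subsection{Tropical spaces}

\begin{defn}
An $n$-dimensional \emph{tropical space regular at infinity} is a polyhedral space $X$ with an atlas of charts onto open subsets of products $\T^k\times Y$, where $Y$ is a tropical cycle of dimension $n-k$ in some $\R^r$. The transition maps must preserve the currents $[\R^k\times Y]$. We denote by $j\colon X^\circ\to X$ the dense open subset of points of empty sedentarity.
\end{defn}

Until Subsection \ref{sec:limits}, $X$ is such a space. A function on $X$ is \emph{piecewise smooth} if, near each point of a chart, it is a piecewise smooth function of those coordinates which are finite at that point. This does not depend on the chart, since the finite coordinates of one chart are affine functions of those of another. By Lemma \ref{lem:intrinsic} we have a sheaf $\cB_{X^\circ}$.

\begin{defn}\label{def:B}
The sheaf $\cB_X$ of \emph{$\delta$-forms} is the sheaf of subalgebras of $j_*\cB_{X^\circ}$ generated by $f$, $d'f$, $d''f$ and $d'd''f$, for $f$ piecewise smooth on open subsets of $X$. We put
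\[
H^{p,q}_\delta(X)=H^q(\cB^{p,\bullet}(X),d'')\qquad\text{and}\qquad H^{p,q}_{\delta,c}(X)=H^q(\cB^{p,\bullet}_c(X),d'').
\]
\end{defn}

A superform which vanishes on all facets of $X^\circ$ is zero, so $\cA_X\subset\cB_X$. Since $\delta$-forms are currents on $X^\circ$, we have $\cB^{p,q}_X=0$ unless $0\le p,q\le n$.

\begin{ex}\label{ex:cross}
Let $Y\subset\R^2$ be the union of the two axes with weight one. Both $d'd''|x|$ and $d'd''|y|$ equal twice the Dirac measure at the origin. So $d'(|x|-|y|)$ is a $d''$-closed $\delta$-form which is not a superform.
\end{ex}

\section{Local cohomology}\label{sec:local}

In this section we fix a polyhedral structure near a point and study the $\delta$-forms adapted to it. All complexes carry the differential $d''$ unless another one is named.

\subsection{The Gysin complex of a fan}

\begin{defn}
A \emph{model} is a space $M=\T^k\times\R^d\times|\Sigma|$, where $\Sigma$ is a simplicial fan of pure dimension $m$ in $\R^r$ with nonzero balanced weights. We put $n=k+d+m$. The \emph{centre} of $M$ is $o=(-\infty,0,0)$. Its \emph{cells} are the sets $\R^k\times\R^d\times\tau$ for $\tau\in\Sigma$. The \emph{stratum} $(I,\tau)$ consists of the points of sedentarity $I$ whose last component is in the relative interior of $\tau$.
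\end{defn}

Every point of $X$ is the centre of a model in a suitable chart. Moreover, near a point of the stratum $(I,\tau)$, a model is affinely isomorphic to a neighbourhood of the centre of
\[
\T^{I}\times\R^{d+k-|I|+\dim\tau}\times|\Sigma^\tau|,
\]
where $\Sigma^\tau$ is the star fan in $\R^r/\operatorname{span}\tau$. This isomorphism respects cells and strata. We refer to it as \emph{recentring}.

Choose generators $v_i$, $i\in E$, of the rays of $\Sigma$, and view cones as subsets of $E$. Let $\varphi_i$ be the conewise linear function with $\varphi_i(v_j)=\delta_{ij}$. Write $s_1,\dots,s_k$ and $t_1,\dots,t_d$ for the coordinates of the first two factors. The cell of $\tau$ has coordinates $s$, $t$ and $(\varphi_i)_{i\in\tau}$, and we let $[\tau]$ be its current of integration for the Lebesgue measure in these coordinates. Thus $[M]=\sum_{|\tau|=m}w_\tau[\tau]$ with $w_\tau\neq0$. Put
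\[
e_i=-d'\varphi_i\qquad\text{and}\qquad\omega_i=d'd''\varphi_i=d''e_i.
\]
For $\sigma\subset E$ let $e_\sigma$ and $\omega_\sigma$ be the products over $i\in\sigma$, taken in a fixed order of $E$.

Let $Z=\sum_{|\tau|=l}c_\tau[\tau]$ be a tropical cycle, with $c_\tau=0$ for $\tau\notin\Sigma$. By the formula for the corner locus, the coefficient of $[\rho]$ in $\omega_i\wedge Z$ is
\begin{equation}\label{eq:corner}
c_{\rho\cup i}\quad\text{if } i\notin\rho,\qquad\qquad -b_i\quad\text{if } i\in\rho,
\end{equation}
where $\sum_{j\notin\rho}c_{\rho\cup j}v_j=\sum_{j\in\rho}b_jv_j$ is the balancing relation at $\rho$. A linear function $\ell$ on $\R^r$ restricts to $\sum\ell(v_i)\varphi_i$ on $|\Sigma|$, so
\begin{equation}\label{eq:linear}
\sum_{i\in E}\ell(v_i)\,\omega_i=0.
\end{equation}

\begin{defn}
The \emph{numerical ring} $R=\bigoplus_{j=0}^mR^j$ is the subalgebra of $\cB(M)$ generated by the $\omega_i$, where $R^j$ has bidegree $(j,j)$. For $a\in R$ let $\deg a$ be the coefficient of the smallest cell $[\emptyset]$ in $a$. For $\sigma\subset E$ put $R_\sigma=R/\Ann(\omega_\sigma)$.
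\end{defn}

The map $\deg$ vanishes on $R^j$ for $j\ne m$. By \eqref{eq:corner}, these data do not depend on $k$ or $d$.

\begin{lem}\label{lem:R}
Let $\sigma\subset E$.
\begin{enumerate}
\item If $\sigma\notin\Sigma$, then $\omega_\sigma=0$.
\item Every $a\in R$ equals the current $\sum_{\tau\in\Sigma}\deg(a\omega_\tau)[\tau]$.
\item The ideal $\omega_\sigma R$ is spanned by the $\omega_\tau$ with $\sigma\subset\tau\in\Sigma$.
\item The pairing $R_\sigma^j\times R_\sigma^{m-|\sigma|-j}\to\R$, $(a,b)\mapsto\deg(ab\,\omega_\sigma)$, is perfect for all $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Induction on $|\sigma|$, using both cases of \eqref{eq:corner}, shows that the coefficient of $[\rho]$ in $\omega_\sigma$ vanishes unless $\sigma\cup\rho\in\Sigma$. This gives (i). For (ii), apply the first case of \eqref{eq:corner} once for each element of $\tau$.

For (iii) we may assume $\sigma\in\Sigma$. If $i\in\sigma$, choose $\ell$ with $\ell(v_j)=\delta_{ij}$ for $j\in\sigma$. Then \eqref{eq:linear} gives $\omega_i\omega_\sigma=-\sum_{j\notin\sigma}\ell(v_j)\omega_{\sigma\cup j}$. The claim follows from this and (i) by induction on the degree. Finally, if $\deg(ab\,\omega_\sigma)=0$ for all $b$, then $a\omega_\sigma=0$ by (ii). This proves (iv).
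\end{proof}

So $R$ is the Chow ring of $\Sigma$ modulo the kernel of the degree pairing. Note that $\dim R^m=\dim R^0=1$.

\begin{defn}
A piecewise smooth function on an open subset of $M$ is \emph{adapted} if it is smooth on every cell. Let $\cB_\Sigma\subset\cB_M$ be the sheaf of subalgebras generated by $f$, $d'f$, $d''f$ and $d'd''f$ for adapted $f$. Let $\cG\subset\cB_\Sigma$ be the sheaf of $\R$-subalgebras generated by $d'f$ and $d'd''f$ for those adapted $f$ which are locally affine on every cell.
\end{defn}

Both sheaves are stable under $d''$ and are preserved by recentring.

\begin{lem}\label{lem:G}
The stalk of $\cG$ at a point $x$ of the stratum $(I,\tau)$ is
\[
\textstyle\bigwedge(d's_l\mid l\notin I)\otimes\bigwedge(d't_1,\dots,d't_d)\otimes G_\tau,\qquad\text{where}\quad G_\tau=\bigoplus_{\sigma\subset E}R_{\sigma\cup\tau}\,e_\sigma.
\]
\end{lem}

\begin{proof}
The germs of adapted cellwise affine functions at $x$ are spanned by $1$, the $s_l$ with $l\notin I$, the $t_l$ and the $\varphi_i$. So an element of $\cG_x$ is a sum $\sum_{\gamma,\sigma}a_{\gamma,\sigma}\,\gamma\wedge e_\sigma$, where $a_{\gamma,\sigma}\in R$ and $\gamma$ runs through the monomials in these $d's_l$ and $d't_l$. By Lemma \ref{lem:R}(ii), its coefficient on the cell of $\eta$ is
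\[
\sum_\gamma\sum_{\sigma\subset\eta}\deg(a_{\gamma,\sigma}\omega_\eta)\,\gamma\wedge e_\sigma,
\]
and these monomials are linearly independent on that cell. Hence the germ is zero if and only if $\deg(a_{\gamma,\sigma}\omega_\eta)=0$ whenever $\eta\supset\sigma\cup\tau$. By Lemma \ref{lem:R}(iii) and (iv), this means that each $a_{\gamma,\sigma}$ is zero in $R_{\sigma\cup\tau}$.
\end{proof}

In particular $\cG$ is constant on strata, and elements of $\cG_o$ extend to sections on $M$. We call $G=G_\emptyset$ the \emph{Gysin complex} of $\Sigma$. Its part $G^{p,\bullet}$ is
\begin{equation}\label{eq:gysin}
\bigoplus_{|\sigma|=p}R^0_\sigma\, e_\sigma\longrightarrow\bigoplus_{|\sigma|=p-1}R^1_\sigma\, e_\sigma\longrightarrow\cdots\longrightarrow\bigoplus_{i\in E}R^{p-1}_{\{i\}}\,e_i\longrightarrow R^p.
\end{equation}
The last map is surjective for $p>0$, since the $\omega_i$ generate $R$. Therefore
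\begin{equation}\label{eq:vanish}
H^{0,0}(G)=\R,\qquad H^{p,q}(G)=0\quad\text{if } q\ge p\text{ and }(p,q)\ne(0,0).
\end{equation}

\begin{ex}
By Lemma \ref{lem:R}(iv), $G^{m,\bullet}$ is the augmented chain complex of the link of $\Sigma$. For the curve of Example \ref{ex:cross} we get $\dim H^{1,0}(G)=3$, with basis $d'x$, $d'y$ and $d'(|x|-|y|)$. For two planes in $\R^4$ which meet in one point we get $H^{2,1}(G)=\R$. So the local cohomology need not be concentrated in the degree $q=0$.
\end{ex}

\subsection{A Poincar\'e lemma}

Let $\Phi=(t,\varphi)\colon M\to\R^d\times\R^E$. Let $S$ be the algebra of germs at $o$ of the forms $\sum_L(F_L\circ\Phi)\,d''\Phi_L$ with $F_L$ smooth. By the Leibniz rule, $d''$ acts on $S$ as it does on $(0,q)$-superforms on $\R^d\times\R^E$.

\begin{lem}\label{lem:normal}
The stalk $\cB_{\Sigma,o}$ is spanned by the products $\beta\wedge g$ with $\beta\in S$ and $g\in\cG_o$. In particular, each of its elements has the form $\sum_\tau\alpha_\tau\wedge[\tau]$, where $\alpha_\tau$ is pulled back from a germ of a superform on $\R^d\times\tau$.
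\end{lem}

\begin{proof}
An adapted germ $f$ at $o$ does not depend on $s$. Extend its restriction to $\R^d\times\tau$ to a smooth germ $f_\tau$ on $\R^d\times\R^\tau$, and view $f_\tau$ as a function on $\R^d\times\R^E$ by projection. Put
\[
F=\sum_{\sigma\in\Sigma}\sum_{\tau\subset\sigma}(-1)^{|\sigma|-|\tau|}f_\tau.
\]
On the image of the cell of $\eta$, the inner sum vanishes unless $\sigma\subset\eta$, and the remaining terms add up to $f_\eta$. So $f=F\circ\Phi$. First derivatives are computed cell by cell, hence $d''f\in S$ and $d'f=\sum_l(\partial_lF\circ\Phi)\,d'\Phi_l$. The span of the $\beta\wedge g$ is an algebra which is stable under $d''$. It contains $f$ and $d'f$, so it contains all generators. The last statement follows from Lemma \ref{lem:R}(ii).
\end{proof}

\begin{prop}[Poincar\'e lemma]\label{prop:poincare}
The inclusion $\cG\to\cB_\Sigma$ is a quasi-isomorphism.
\end{prop}

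\begin{proof}
After recentring, it suffices to treat the stalk at $o$. Regard $(0,q)$-superforms as ordinary differential forms, and let $h$ be the radial homotopy of the classical Poincar\'e lemma. It satisfies $d''h\beta+hd''\beta=\beta-\beta(0)$, where $\beta(0)$ means zero if $q>0$, and it commutes with linear pullbacks. Extend it to all superforms on a cone by $h(\beta\wedge\gamma)=h\beta\wedge\gamma$, for $\gamma$ a $(p,0)$-form with constant coefficients.

For an element of $\cB_{\Sigma,o}$ put $h(\sum\alpha_\tau\wedge[\tau])=\sum h\alpha_\tau\wedge[\tau]$, with $h$ applied on $\R^d\times\tau$. This is well defined because the $\alpha_\tau$ are unique. The map $\Phi$ is linear on cells, and the coefficients of any $g\in\cG_o$ are constant forms of type $(p,0)$. Therefore
\[
h(\beta\wedge g)=h\beta\wedge g\qquad\text{with } h\beta\in S.
\]
So $h$ preserves $\cB_{\Sigma,o}$. In $(d''h+hd'')(\beta\wedge g)$ the two terms containing $d''g$ cancel, which leaves $(\beta-\beta(0))\wedge g$. Thus $\id-d''h-hd''$ is a retraction of $\cB_{\Sigma,o}$ onto $\cG_o$, and it is homotopic to the identity.
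\end{proof}

\subsection{Cohomology with compact support}

A \emph{standard neighbourhood} of $o$ is a set
\[
\Omega=[-\infty,c)^k\times(-\varepsilon,\varepsilon)^d\times\{\textstyle\sum_i\varphi_i<\varepsilon\}.
\]
Write $\HH^{p,q}_c(\Omega,\cG)$ for the $q$-th hypercohomology of $\cG^{p,\bullet}$ with compact support. These groups form a module over $H(\cG_o)$.

\begin{prop}\label{prop:compact}
The space $\HH_c^{n,n}(\Omega,\cG)$ has dimension one, and the multiplication
\[
H^{p,q}(\cG_o)\times\HH_c^{n-p,n-q}(\Omega,\cG)\longrightarrow\HH_c^{n,n}(\Omega,\cG)
\]
is a perfect pairing for all $p$ and $q$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:G}, $\cG$ is the external tensor product of the corresponding sheaves on the factors $\T$, $\R$ and $|\Sigma|$. By the K\"unneth formula for compact supports, we may treat each factor alone.

On $\T$ the sheaf $\cG^{0,0}$ is constant, and $\cG^{1,0}$ is the constant sheaf on $\R$ extended by zero. So $\cG_o=\R$, and $\HH_c$ is a line in bidegree $(1,1)$. On $\R$ we have $\cG_o=\bigwedge(d't)$ and $\HH_c=\cG_o\otimes H^1_c(\Omega,\R)$. The statement holds in both cases.

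Now let $M=|\Sigma|$, so that $n=m$. Since $\cG$ is constant on open cones, $\HH_c$ is computed by cellular cochains, naturally in the complex of sheaves. Equivalently, it is computed by the augmented \v Cech complex of the cover of $\Omega\setminus o$ by the open stars of the rays; see \cite[Sections 3.7 and 8.1]{KS}. With odd variables $\theta_i$ of bidegree $(0,1)$ and $d''\theta_i=0$, this is the differential graded $G$-module
\[
C=\bigoplus_\tau\theta_\tau G_\tau=\bigoplus_{\sigma,\tau}R_{\sigma\cup\tau}\,\theta_\tau e_\sigma,\qquad D=d''+\sum_{i\in E}\theta_i.
\]

The terms with $\sigma=\emptyset$ form a subcomplex $C_0=\bigoplus_\tau R_\tau\theta_\tau$. Filter $C/C_0$ by $|\sigma|$. The associated graded complex is the sum over $\sigma\ne\emptyset$ of the complexes $\bigoplus_\tau R_{\sigma\cup\tau}\theta_\tau$ with differential $\sum\theta_i$. For $i\in\sigma$, the coefficient space does not depend on whether $i\in\tau$, so $\partial/\partial\theta_i$ is a contracting homotopy. Hence $C_0\to C$ is a quasi-isomorphism. In particular $H^{m,m}(C)=R^m$ is a line.

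We next describe the trace on all of $C$. The summand $R^j_{\sigma\cup\tau}\theta_\tau e_\sigma$ has bidegree $(j+|\sigma|,j+|\tau|)$, and it vanishes unless $j+|\sigma\cup\tau|\le m$. So only terms with $\tau\subset\sigma$ occur in $C^{m,\bullet}$. Put $u_\sigma=\prod_{i\in\sigma}e_i\theta_i$. Then $C^{m,m}=\bigoplus_\sigma R_\sigma^{m-|\sigma|}u_\sigma$, and we define
\[
\tr(a\,u_\sigma)=\deg(a\,\omega_\sigma).
\]
The space $C^{m,m-1}$ is spanned by the elements $y=a\,e_iu_\tau$ with $i\notin\tau$, $\sigma=\tau\cup i$ and $a\in R_\sigma^{m-|\sigma|}$. Since $R_\sigma^{m-|\sigma|+1}=0$ and $R_{\sigma\cup l}^{m-|\sigma|}=0$ for $l\notin\sigma$, only two terms of $Dy$ survive:
\[
Dy=a\,\omega_i\,u_\tau-a\,u_\sigma.
\]
Thus $\tr(Dy)=0$, and $\tr$ induces an isomorphism $H^{m,m}(C)\to\R$.

It follows that the pairing $(g,y)\mapsto\tr(gy)$ on $G\times C$ is compatible with the differentials. On $G\times C_0$ it sends $(a\,e_\sigma,b\,\theta_\tau)$ to $\pm\deg(ab\,\omega_\sigma)$ if $\sigma=\tau$, and to zero otherwise. By Lemma \ref{lem:R}(iv) this is a perfect pairing of complexes. So it induces a perfect pairing between $H(G)$ and $H(C_0)=H(C)$.
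\end{proof}

\section{Poincar\'e duality}\label{sec:PD}

\subsection{Integration of \texorpdfstring{$\delta$}{delta}-forms}

Any finite set of germs of piecewise smooth functions at a point $x\in X$ is adapted to some model centred at $x$. So Lemma \ref{lem:normal} applies to every germ of a $\delta$-form.

\begin{lem}
A $\delta$-form of bidegree $(n,q)$ has its support in $X^\circ$.
\end{lem}

\begin{proof}
At the centre of a model with $k>0$, write the germ as $\sum\alpha_\tau\wedge[\tau]$ as in Lemma \ref{lem:normal}. The first degree of $\alpha_\tau$ is the dimension $k+d+|\tau|$ of its cell. As $\alpha_\tau$ is pulled back from $\R^d\times\tau$, it is zero.
\end{proof}

For $\alpha\in\cB^{n,n}_c(X)$ we define $\int_X\alpha$ as the value of the current $\alpha$ on any $\chi\in\cA^{0,0}_c(X^\circ)$ which equals one near the support of $\alpha$. This extends the integral of superforms. Since $d''\chi=0$ near the support, Stokes' formula holds:
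\[
\int_Xd''\beta=0\qquad\text{for all }\beta\in\cB_c^{n,n-1}(X).
\]

\begin{defn}
A subsheaf $\cK\subset\cB_X$ is \emph{admissible} if it is a bigraded $\cA_X$-submodule which contains $\cA_X$ and is stable under $d''$. For $U\subset X$ open, let $H^{p,q}(U,\cK)$ and $H^{p,q}_c(U,\cK)$ be the cohomology of its sections and of its compactly supported sections. By Stokes' formula there are maps
\[
\PD_U\colon H^{p,q}(U,\cK)\to H_c^{n-p,n-q}(U,\cK)^*,\qquad\alpha\mapsto\Big(\beta\mapsto\int_U\alpha\wedge\beta\Big).
\]
We call $\cK$ \emph{self-dual} if $\PD_U$ is bijective for all $U$, $p$ and $q$.
\end{defn}

For $\cK=\cA_X$ this is the map of \cite{JSS}, up to a sign depending on $(p,q)$. The next lemma is the local-to-global argument of \cite[Section 4.2]{JSS}.

\begin{lem}\label{lem:local}
An admissible sheaf $\cK$ is self-dual if and only if $\varinjlim_{U\ni x}\PD_U$ is bijective for every $x\in X$.
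\end{lem}

\begin{proof}
The presheaf $U\mapsto\cK_c^{n-p,n-q}(U)^*$ is a sheaf by partitions of unity, and it is flasque since extension by zero is injective. With the sign convention for derivatives of currents, integration is a morphism from $\cK^{p,\bullet}$ to the complex of these sheaves. The direct limits in the statement are the induced maps on the stalks of the cohomology sheaves. A quasi-isomorphism between bounded complexes of acyclic sheaves induces one on sections over each open set.
\end{proof}

\subsection{Poincar\'e duality for tropical spaces}

\begin{prop}\label{prop:model}
On a model $M$, the sheaf $\cB_\Sigma$ is self-dual.
\end{prop}

\begin{proof}
By recentring, it suffices to check the condition of Lemma \ref{lem:local} at $o$. Let $\Omega$ be a standard neighbourhood. Proposition \ref{prop:poincare} gives an isomorphism $\HH_c(\Omega,\cG)\cong H_c(\Omega,\cB_\Sigma)$ of $H(\cG_o)$-modules. Integration is a nonzero linear form on the part of bidegree $(n,n)$, as one sees from a bump form on a facet. By Proposition \ref{prop:compact}, the composition
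\[
H^{p,q}(\cG_o)\longrightarrow H^{p,q}(\Omega,\cB_\Sigma)\xrightarrow{\ \PD_\Omega\ }H_c^{n-p,n-q}(\Omega,\cB_\Sigma)^*
\]
is therefore bijective. In the limit over $\Omega$ the first map is bijective by Proposition \ref{prop:poincare}. Hence so is the second.
\end{proof}

The following lemma lets us pass from adapted forms to all $\delta$-forms.

\begin{lem}\label{lem:rigid}
Let $W$ be an open subset of a model, and let $\cK\subset\cL$ be self-dual admissible sheaves on $W$. Suppose that $\cL$ contains $\cG$ and that $\cG\to\cL$ is a quasi-isomorphism. Then $\cK\to\cL$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Put $\cQ=\cL/\cK$, which is a complex of fine sheaves. For $U\subset W$ open, let $\iota$ and $\iota_c$ be the maps induced by $\cK\to\cL$ on cohomology and on compactly supported cohomology. Then
\[
\PD_U^{\cK}=\iota_c^*\circ\PD^{\cL}_U\circ\,\iota.
\]
Both duality maps are bijective. So $\iota$ and $\iota_c$ are injective, and
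\[
H(U,\cL)=H(U,\cK)\oplus N(U),
\]
where $N(U)$ is the annihilator of $H_c(U,\cK)$ under the integration pairing. The long exact sequences for $\cQ$ break into short exact sequences, and they give
\begin{equation}\label{eq:Q}
H^{p,q}(U,\cQ)\cong N^{p,q}(U)\cong H_c^{n-p,n-q}(U,\cQ)^*.
\end{equation}
The spaces $N(U)$ are stable under restriction and under multiplication by $d''$-closed superforms. Passing to cohomology sheaves, we obtain a decomposition
\[
\cH(\cG)=\cH(\cL)=\cH(\cK)\oplus\cN,\qquad\cN\cong\cH(\cQ),
\]
which respects this multiplication. Being a direct summand of $\cH(\cG)$, the sheaf $\cN$ is locally constant of finite rank on each stratum.

Suppose that $\cN\ne0$. Among the points with $\cN_x\ne0$, choose one whose stratum has the largest dimension $d$. Recentre the model at $x$, take a small standard neighbourhood $\Omega\subset W$, and put $N=\cN_x$. All other strata which meet $\Omega$ have dimension greater than $d$. Hence $\cN|_\Omega$ is the constant sheaf with fibre $N$ on the closed subset $\{-\infty\}\times(-\varepsilon,\varepsilon)^d\times\{0\}$. It follows that
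\[
H^{p,q}(\Omega,\cQ)\cong N^{p,q}\qquad\text{and}\qquad H_c^{p,q}(\Omega,\cQ)\cong N^{p,q-d}.
\]
By \eqref{eq:Q}, $N^{p,q}$ is dual to $N^{n-p,n-q-d}$. Thus the nonempty finite set
\[
V=\{p-q\mid N^{p,q}\ne0\}
\]
is stable under $\nu\mapsto d-\nu$.

On the other hand, $H(\cG_x)=\Lambda\otimes H(G)$ with $\Lambda=\bigwedge(d't_1,\dots,d't_d)$. By \eqref{eq:vanish}, the only classes in it with $p-q\le0$ are the constants, and these lie in $\cH(\cK)_x$. So $\min V\ge1$. Moreover $N$ is a direct summand of a free module over the local ring $\Lambda$, hence is free. So $d't_1\wedge\dots\wedge d't_d$ acts nontrivially on $N$, which gives $\max V\ge d+\min V\ge d+1$. By the symmetry, $V$ then contains a negative number. This contradiction shows that $\cN=0$.
\end{proof}

\begin{thm}\label{thm:comparison}
On a model $M$, the inclusions $\cG\subset\cB_\Sigma\subset\cB_M$ are quasi-isomorphisms. In particular, the cohomology of the stalk of $\cB^{p,\bullet}$ at the centre of $\T^k\times|\Sigma|$ is the cohomology of the complex \eqref{eq:gysin}.
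\end{thm}

\begin{proof}
By Proposition \ref{prop:poincare} and recentring, it suffices to treat $\cB_{\Sigma,o}\to\cB_{M,o}$. Let $\Sigma'$ be a simplicial fan with support $\R^d\times|\Sigma|$ which subdivides all the sets $\R^d\times\tau$. Then $\T^k\times|\Sigma'|$ is a model with the same underlying space and the same centre, and $\cB_\Sigma\subset\cB_{\Sigma'}$. Both sheaves are self-dual by Proposition \ref{prop:model}. Lemma \ref{lem:rigid}, applied on the new model, shows that this inclusion is a quasi-isomorphism. The stalk $\cB_{M,o}$ is the directed union of the stalks $\cB_{\Sigma',o}$, so the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
On a model, $\cB_\Sigma\to\cB_M$ is a quasi-isomorphism of bounded complexes of fine sheaves. It induces isomorphisms on $H$ and $H_c$ over every open set, and it preserves the pairing. So $\cB_M$ is self-dual by Proposition \ref{prop:model}. The space $X$ is covered by open subsets of models, so $\cB_X$ is self-dual by Lemma \ref{lem:local}.
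\end{proof}

\begin{cor}
We have $H^{0,q}_\delta(X)\cong H^q(X,\R)$ and $H^{n,q}_\delta(X)\cong H_c^{n-q}(X,\R)^*$. If $X$ is compact, then every $H^{p,q}_\delta(X)$ is finite dimensional.
\end{cor}

\begin{proof}
The complex $\cG^{0,\bullet}$ is the constant sheaf $\R$, so $\cB^{0,\bullet}$ resolves $\R$. This gives the first isomorphism, and the second follows from Theorem \ref{thm:1}. If $X$ is compact, then $H^{p,q}_\delta(X)$ is isomorphic to its algebraic double dual, and so it has finite dimension.
\end{proof}

We can now prove the equivalence in Theorem \ref{thm:2}.

\begin{prop}\label{prop:criterion}
An admissible sheaf $\cK$ is self-dual if and only if $\cK\to\cB_X$ is a quasi-isomorphism. For $\cK=\cA_X$ this holds if and only if, at every point $x$, the algebra $H(\cB_{X,x})$ is generated by the classes $d'\ell$ of affine functions $\ell$ defined near $x$.
\end{prop}

\begin{proof}
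If the inclusion is a quasi-isomorphism, then $\cK$ inherits self-duality from $\cB_X$. The converse is Lemma \ref{lem:rigid} with $\cL=\cB$, whose hypotheses hold by Theorems \ref{thm:1} and \ref{thm:comparison}. By \cite[Section 3.2]{JSS}, the cohomology of $\cA_{X,x}$ consists of the germs of $(p,0)$-forms with constant coefficients. It injects into $H(\cB_{X,x})$, since there are no boundaries with $q=0$. Its image is the subalgebra generated by the $d'\ell$.
\end{proof}

\subsection{Modifications and tropical manifolds}

Let $Y\subset\R^r$ be a tropical cycle, let $f$ be a piecewise affine function, and let $[D]=d'd''f\wedge[Y]$. The \emph{open modification} $Y_f\subset\R^r\times\R$ consists of the graph of $f$ over $Y$ and the set $\{(y,z)\mid y\in D,\ z\le f(y)\}$, with the weights inherited from $Y$ and $D$. It is a tropical cycle \cite{AR}. Its closure $\overline{Y_f}\subset\R^r\times\T$ agrees with $D\times\T$ near the points with $z=-\infty$, so it is regular at infinity.

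\begin{defn}\label{def:mod}
A map $\pi\colon X'\to X$ is a \emph{closed tropical modification} if, locally on $X$, it is isomorphic to the restriction of a projection $\T^k\times\overline{Y_f}\to\T^k\times Y$ over an open subset.
\end{defn}

There is no condition on $Y$ or $D$, and $D$ may be zero. Such a map is proper.

For the local study, let $Y=|\Sigma|$ with $\Sigma$ simplicial and $f$ linear on its cones. Then $Y_f$ is the support of a simplicial fan $\Sigma'$. Its rays are generated by $(v_i,f(v_i))$ for $i\in E$ and, if $D\neq0$, by $v_*=(0,-1)$. Its cones are the $\tau\in\Sigma$ and the $\tau\cup *$ for cones $\tau$ of $D$. The associated functions are $\varphi_i\circ\pi$ and $\varphi_*=f\circ\pi-z$. We mark objects attached to $\Sigma'$ by a prime.

\begin{lem}\label{lem:mod}
There is an isomorphism $R\to R'$ with $\omega_i\mapsto\omega_i'$ which preserves $\deg$. It sends $\omega_*:=d'd''f$ to $\omega'_*$. Consequently
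\[
G'=G\oplus e_*G_D,\qquad\text{where}\quad G_D=\bigoplus_{\sigma\subset E}R_{\sigma\cup*}\,e_\sigma
\]
is the Gysin complex of $D$. Here $G$ is a subcomplex, and the quotient is $G_D$ up to a shift of bidegree and a sign.
\end{lem}

\begin{proof}
The $\omega_i'$ with $i\in E$ satisfy the relations of Lemma \ref{lem:R}(i) and \eqref{eq:linear} for $\Sigma$. By the proof of Lemma \ref{lem:R}(iii), these relations reduce any monomial of degree $m$ to a combination of the monomials of facets. Since $\deg'\omega'_\tau=w_\tau=\deg\omega_\tau$ for facets $\tau$, we get $\deg'P(\omega')=\deg P(\omega)$ for every polynomial $P$ in variables indexed by $E$.

The function $z$ is linear, so $\omega'_*=\sum f(v_i)\omega'_i$, and the $\omega_i'$ with $i\in E$ generate $R'$. By Lemma \ref{lem:R}(iv), $R$ and $R'$ are then the quotients of the same polynomial ring by the kernel of the same pairing. Finally $[D]=\omega_*\wedge[Y]$, so the numerical ring of $D$ is $R/\Ann(\omega_*)$. The description of $G'$ follows from Lemma \ref{lem:G}.
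\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
We first check that pullback of piecewise smooth functions extends to a morphism $\pi^*\colon\cB_X\to\pi_*\cB_{X'}$. Consider a polynomial expression in generators of $\cB_X$ near a point. We may assume that this point is the centre $o$ of a model $\T^k\times|\Sigma|$ as above, to which all functions involved are adapted. The proof of Lemma \ref{lem:normal} rewrites the expression as $\sum_\lambda\beta_\lambda\wedge a_\lambda$, where $a_\lambda\in R$ and $\beta_\lambda$ is the pullback of a superform under $\Phi$. The same rewriting is valid on $X'$, by Lemma \ref{lem:mod}. On both spaces the coefficient on the cell of $\tau\in\Sigma$ is
\[
\alpha_\tau=\sum_\lambda\deg(a_\lambda\omega_\tau)\,\beta_\lambda|_\tau.
\]
By Lemma \ref{lem:R}(iii) we can write $\omega_*\omega_\tau=\sum_{\eta\supset\tau}c_\eta\omega_\eta$. The coefficient on the cell of $\tau\cup*$ is then the pullback of $\sum_\eta c_\eta\,\alpha_\eta|_\tau$. So an expression which vanishes near $o$ also vanishes near $\pi^{-1}(o)$, and $\pi^*$ is well defined. In bidegree $(n,n)$, the coefficients on the cells of $\tau\cup*$ vanish for reasons of degree. Hence $\pi^*$ preserves integrals.

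Since $\pi$ is proper and the sheaves are fine, it remains to show that $\pi^*$ is a quasi-isomorphism. The stalk cohomology of $\pi_*\cB_{X'}$ at $o$ is the hypercohomology of $\cB_{X'}$ on the fibre $\pi^{-1}(o)$. By Theorem \ref{thm:comparison}, we may replace $\cB_{X'}$ by the sheaf $\cG'$ defined by the cells of $\Sigma'$.

If $D=0$, the fibre is a point and $G'=G$. Otherwise the fibre is the segment $[-\infty,0]$. By Lemmas \ref{lem:G} and \ref{lem:mod}, the stalks of $\cG'$ at $0$, in the interior, and at $-\infty$ form the diagram
\[
G\oplus e_*G_D\longrightarrow G_D\oplus e_*G_D\longleftarrow G_D.
\]
The left map is surjective, and it is the identity on $e_*G_D$. The right map is the inclusion of the first summand. So the hypercohomology on the segment is the cohomology of the fibre product, which is $\pi^*G\cong G$. By Theorem \ref{thm:comparison} this is the cohomology of $\cB_{X,o}$.
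\end{proof}

We finish the proof of Theorem \ref{thm:2} with the induction on modifications used in \cite{JSS}.

\begin{prop}
If $X$ is a tropical manifold, then $\cA_X\to\cB_X$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Stars of matroidal fans are matroidal \cite[Proposition 2]{AK}. By Proposition \ref{prop:criterion} and Theorem \ref{thm:comparison}, it suffices to show that $H(\cB_{V,0})$ is generated by the $d'\ell$ for every matroidal cycle $V\subset\R^r$. We use induction on $r$. If $V=\R^r$, the claim follows from the model with $d=r$ and $\Sigma=\{0\}$.

Otherwise $V=Y_f$, where $Y\subset\R^{r-1}$ is matroidal and $D$ is matroidal or zero \cite[Proposition 2.25]{Sha}. Let $g+e_*g_D$ be a cocycle of $G'$. Then $g_D$ is a cocycle, and by induction it is cohomologous to a polynomial $\alpha$ in forms $d'\ell$ on $\R^{r-1}$. Since $d'z=d'f+e_*$, the cocycle $d'z\wedge\alpha$ is congruent to $e_*\alpha$ modulo $G$. After subtracting it, our class comes from $H(G)$, and induction applies to $Y$.
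\end{proof}

\subsection{Limits of the duality theorem}\label{sec:limits}

We first compute a family of compact examples. The analogous statement in tropical cohomology identifies the groups of bidegree $(p,p)$ with the Chow ring \cite{APb}; see also \cite[Theorem 1.1]{Mik}.

\begin{prop}\label{prop:compactfan}
Let $\Sigma$ be a unimodular fan with nonzero balanced weights, and let $\overline\Sigma$ be its closure in the tropical toric variety of $\Sigma$. Then $H_\delta^{\bullet,\bullet}(\overline\Sigma)\cong R$ as bigraded algebras.
\end{prop}

\begin{proof}
The space $\overline\Sigma$ is the union of the cubes $[0,\infty]^\tau$ with coordinates $\varphi_i$. Its open faces are indexed by pairs $\eta\subset\tau$, where $\varphi_i=\infty$ exactly for $i\in\eta$ and $\varphi_i>0$ exactly for $i\in\tau$. By Theorem \ref{thm:comparison} we may compute with the cellular cochains of $\cG$. By \eqref{eq:linear}, each $\omega_i$ with $i\in\eta$ is a combination of the $\omega_l$ with $l\notin\eta$. So $R$ consists of global sections, and the stalk on the face $(\eta,\tau)$ is $\bigoplus_{\sigma\cap\eta=\emptyset}R_{\sigma\cup\tau}e_\sigma$.

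Filter the cochains by $|\sigma|$. If $i\in\sigma$, the coboundary from $(\eta,\tau)$ to $(\eta,\tau\cup i)$ is an isomorphism for $i\notin\tau$, so the piece indexed by $\sigma$ is acyclic. Filter the remaining complex $\bigoplus_{\eta\subset\tau}R_\tau$ by $|\tau|$. The piece indexed by $\tau$ computes $R_\tau\otimes H_c((0,\infty]^\tau,\R)$, which vanishes unless $\tau=\emptyset$. Hence $R\to H_\delta(\overline\Sigma)$ is bijective.
\end{proof}

\begin{ex}
Let $A$ be any commutative graded real Poincar\'e duality algebra generated in degree one, with top degree $m$. Choose $y\in A^1$ with $y^m\ne0$, and normalize the trace by $\tr(y^m)=1$. For a basis $y_1,\dots,y_g$ of $A^1$ close to $y$, all monomials of degree $m$ have positive trace. Let $\Sigma$ be the $m$-skeleton of the fan of $(\mathbb P^m)^g$. Give a facet with $a_l$ rays from the $l$-th factor the weight $\tr(y_1^{a_1}\cdots y_g^{a_g})$. These weights are balanced, the $\omega_i$ from one factor coincide, and $R\cong A$ by Lemma \ref{lem:R}(iv).

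So every such algebra is the cohomology of a compact space with positive weights. Stanley's algebra with dimensions $1,13,12,13,1$ \cite{Sta} shows that the hard Lefschetz theorem fails in the generality of Theorem \ref{thm:1}.
\end{ex}

Finally we turn to the condition at infinity. Let $\cF^p$ be the sheaf of $d''$-closed $(p,0)$-superforms. The compatibility condition of \cite{JSS} asks that a form near a boundary stratum be pulled back from that stratum. If the stratum is a point, forms with $p>0$ must vanish near it. The tropical analogue of the three-dimensional quadric cone shows that no theory with this property extends the duality of \cite{JSS} to all tropical spaces.

\begin{prop}\label{prop:cone}
Let $X\subset\T^4$ be the closure of the hyperplane $x_1+x_2=x_3+x_4$ with weight one, and let $o=(-\infty,\dots,-\infty)$. Then $X\setminus o$ is a tropical manifold. Let $\cK^{p,\bullet}$ be bounded complexes of fine sheaves on $X$ which resolve $\cF^p$ on $X\setminus o$, and whose stalks at $o$ vanish for $p>0$. Then $H^{1,q}(X,\cK)=0$ for all $q$, while $H_c^{2,q}(X,\cK)\ne0$ for some $q$.
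\end{prop}

\begin{proof}
Each open set $\{x_i\neq-\infty\}$ is isomorphic to $\R\times\T^2$. For $p>0$ the stalk $\cF^p_o$ is zero, so $\cK^{p,\bullet}$ resolves $\cF^p$ on all of $X$. The space $X$ is a basic open set with minimal polyhedron $o$. Hence $H^q(X,\cF^1)=0$ for all $q$, by \cite[Section 3.1]{JSS}.

The sheaf $\cF^2$ is constant of rank three on the open stratum $\R^3$ and constant of rank one on each of the four strata $\R^2$. It vanishes elsewhere. So $H_c^\bullet(X,\cF^2)$ has Euler characteristic $-3+4=1$.
\end{proof}

\begin{rem}\label{rem:recompactify}
Let $X\subset\T^r$ be the closure of any rational tropical cycle $Y\subset\R^r$ with finitely many polyhedra. Choose a unimodular fan $\Theta$ subdividing the negative orthant, such that the recession cone of each polyhedron $P$ of $Y$ meets the orthant in a union of cones of $\Theta$. Let $\widetilde X$ be the closure of $Y$ in the tropical toric variety of $\Theta$.

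If the closure of $P$ meets the orbit of $\theta\in\Theta$, then the recession cone of $P$ meets the relative interior of $\theta$ \cite[Lemma 3.9]{OR}, and so contains $\theta$. Each inequality defining $P$ is then either invariant under the span of $\theta$ or satisfied near that orbit. Thus $\widetilde X$ is regular at infinity.

The map $\pi\colon\widetilde X\to X$ is proper. By Theorem \ref{thm:1}, the sheaf of algebras $\pi_*\cB_{\widetilde X}$, which contains $\cA_X$, has Poincar\'e duality on every open subset of $X$. In general it depends on $\Theta$ and violates the compatibility condition. We make no claim for abstract tropical spaces which are not regular at infinity.
\end{rem}

\end{document}
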